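# Annihilation Law of Quantum Vortices in the Dissipative Gross–Pitaevskii Equation at Every Damping Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the annihilation law of a vortex–antivortex pair in the planar dissipative Gross–Pitaevskii equation (GPE). First, the time left to a pair of large separation $d$ is $(1+o(1))\,d^2(1+\eta^2\log^2d)/(8\eta\log d)$. The error is uniform in the dissipative parameter $\eta\in(0,\infty)$ and in the initial separation, so the law holds on every scale above the core size. The exponent $1/2$ thus carries a logarithmic correction, whose direction reverses at $\eta\log d=1$. Second, the energy around the pair forgets the initial state and becomes $4\pi\log d$ plus a universal constant. Third, the final collision takes a time at most of order $\eta+1/\eta$, which gives the sharp lifetime of the pair.

## I. Introduction

In a damped two dimensional superfluid, a vortex and an antivortex drift side by side, approach each other and annihilate. Lan et al. [1] simulated this process in the dissipative GPE. They found that the separation roughly follows $d\propto(t_0-t)^{1/2}$, as in three dimensional reconnections [2]. They also found a lifetime roughly proportional to $1/\eta$, and an energy that depends only on $d$.

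A pure square root corresponds to point vortices with constant friction, a model still used to interpret simulations [3]. Formal theories predict instead a logarithmic friction [4]. In particular, Krause and Bradley [5] assumed that the field remains a Jones–Roberts soliton and obtained $\dot d\approx-4\eta\log d/d$ for weak damping, in the present units.

Rigorous results cover a narrower range. Miot [6] and Kurzke, Melcher, Moser and Spirn [7,8] derived the point vortex law with friction when the initial separation $d_0$ tends to infinity with $\eta\log d_0$ fixed. Their results hold while $d$ is comparable with $d_0$. For the purely dissipative heat flow, Bethuel, Orlandi and Smets [9] and Serfaty [10] continued the motion law through collisions, as seen on the scale $d_0$.

These results do not cover fixed $\eta$, or weak damping $\eta\log d_0\to0$, where the pair travels an unbounded multiple of its size before it shrinks. Nor do they give the rate on the scales $1\ll d\ll d_0$. We prove one law that covers all these cases:

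$$t_*-t=(1+o(1))\,\Phi(d(t)),\qquad \Phi(d)=\frac{d^2(1+\lambda^2)}{8\lambda},\qquad\lambda=\eta\log d.\tag{1}$$

Here $t_*$ is the time at which the pair reaches core size. The form of $\Phi$ is what the point vortex law suggests. What is new is its validity uniformly in $\eta$ and over arbitrarily many scales.

The main step shows that a weighted excess energy contracts each time the separation halves, so that errors do not accumulate. We borrow the identity (5) from [6,7] and the use of almost stationary times from [9,10]. The dissipation bound (11) is a version of the product estimate of [11].

Section II sets out the model and the tools. Section III states and proves the results, and Section IV discusses them.

## II. Two Dimensional Superfluid Model and Relevant Estimates

We use the dimensionless equation of [1] on the whole plane $\mathbb R^2=\mathbb C$:

$$(i-\eta)\psi_t=F:=-\Delta\psi+m\psi,\qquad m=|\psi|^2-1.\tag{2}$$

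Initial data are smooth and have finite energy. The solution is global, it is smooth for $t>0$, and $\psi(t)-\psi(0)$ is continuous in $H^1$ [6]. Write $(a,b)=\operatorname{Re}\bar ab$ and $\nabla^\perp=i\nabla$, and set

$$e=|\nabla\psi|^2+\tfrac12m^2,\qquad E=\int e,\qquad j=(i\psi,\nabla\psi),\qquad J=\tfrac12\operatorname{curl}j,$$

$$q=(i\psi,\psi_t),\qquad p=(\psi_t,\nabla\psi),\qquad S_{kl}=(\partial_k\psi,\partial_l\psi)-\tfrac12e\,\delta_{kl}.$$

We have $(F,\nabla\psi)=-\operatorname{div}S$ and $(F,i\psi)=-\operatorname{div}j$. Hence (2) gives

$$e_t=-2\eta|\psi_t|^2+2\operatorname{div}p,\qquad \operatorname{div}j=\eta q-\tfrac12m_t,\qquad j_t=\nabla q+2\eta p-2\operatorname{div}S.\tag{3}$$

For test functions $\xi,\zeta$ it follows that

$$\frac d{dt}\int\xi e=-2\eta\int\xi|\psi_t|^2-2\int\nabla\xi\cdot p,\tag{4}$$

$$\frac d{dt}\int\Big(\zeta J-\frac\eta2\xi e\Big)=\eta^2\int\xi|\psi_t|^2+\eta\int(\nabla\xi-\nabla^\perp\zeta)\cdot p-\int\nabla\nabla^\perp\zeta:S.\tag{5}$$

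Testing $(F,\nabla\psi)=-\operatorname{div}S$ with the radial vector field on a disc $B$ of radius $s$ gives the Pohozaev inequality

$$\int_Bm^2\le s\int_{\partial B}e+2s\|F\|_{L^2(B)}\|\nabla\psi\|_{L^2(B)}.\tag{6}$$

We also use *local regularity*: if $\|F\|_{L^2(B(x,2))}\le1$, then $\|\psi\|_{H^2(B(x,1))}\le C$. To see this, test $F$ with $\chi^4\psi$ for a cutoff $\chi$, which bounds $\psi$ locally in $H^1$, and apply the interior estimate for $\Delta$.

**Lemma 1.** Fix a point $b$ and a time $T$. Let $\ell(t)=2\sqrt{(T-t)/\eta}$ and $w=\min(1,\ell(t)/|x-b|)$. Let "in" and "out" denote $B(b,\ell(t))$ and its complement. For $t<T$,

$$\frac d{dt}\int we\le-2\eta\int_{\rm in}|\psi_t|^2-\eta\int_{\rm out}w|\psi_t|^2-\frac1{4(T-t)}\int_{\rm out}we.\tag{7}$$

*Proof.* In the outer region $w_t=-w/(2(T-t))$ and $|\nabla w|\le w/\ell(t)$. Hence $2|\nabla w||p|\le\eta w|\psi_t|^2+we/(4(T-t))$ there. Now use (3). ∎

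We need three known static facts.

**(V1)** [12,13] An entire solution of $F=0$ with $\int m^2<\infty$ has $\int m^2=2\pi n^2$, where $n$ is its degree at infinity. If $n=0$ it is a unimodular constant. If $n=\pm1$ it is, up to translation and phase, the radial vortex $U_\pm=f(r)e^{\pm i\vartheta}$. This vortex has $f=1+O(r^{-2})$, $f'=O(r^{-3})$ and

$$\int_{B(0,r)}e=2\pi\log r+\gamma+o(1),$$

which defines the constant $\gamma$.

**(V2)** [14, Thms. 4.1 and 6.1] Let $d$ be large, let $\Omega$ be a disc of any size, and suppose $\int_\Omega e\le4.5\pi\log d$. Then there is a measure $\nu=\pi\sum n_k\delta_{x_k}$, with integers $n_k$ and $\sum|n_k|\le2$, such that

$$\Big|\int\zeta J-\int\zeta\,d\nu\Big|\le Cd^{4/5}\log d$$

for all 1-Lipschitz $\zeta$ vanishing outside $\Omega$. The constant is absolute, and $\psi$ has a zero within $d^{4/5}$ of each atom.

To obtain this form, apply the vortex ball construction. It covers the part of $\{|\psi|\le1/2\}$ at distance more than 1 from $\partial\Omega$ by disjoint discs of total radius $d^{4/5}$. The total absolute degree $n$ of the interior discs is bounded and satisfies $\int_\Omega e\ge2\pi n(\log(d^{4/5}/n)-C)$, so $n\le2$. The map $\tilde\psi=\psi/\max(|\psi|,1/2)$ satisfies $|j-j(\tilde\psi)|\le2|m||\nabla\psi|$. Its Jacobian is supported in $\{|\psi|\le1/2\}$, is bounded by $2e$, and has integral $\pi n_k$ on the $k$-th interior disc. The estimate follows.

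**(V3)** [15] Fix $\delta>0$ and let $d\to\infty$. Suppose $\int\zeta J=\pm\pi\zeta(a)+o(d)$, uniformly for 1-Lipschitz $\zeta$ vanishing outside $B(a,\delta d)$. Then $\int_{B(a,\delta d)}e\ge2\pi\log d-C_\delta$.

## III. Results

For points $a_\pm$, put $z=a_+-a_-$, $d=|z|$ and $c=(a_++a_-)/2$. We say that $\psi$ *has a pair at* $a_\pm$ if

$$\Big|\int\zeta J-\pi\zeta(a_+)+\pi\zeta(a_-)\Big|\le d^{9/10}\tag{8}$$

for all 1-Lipschitz $\zeta$ vanishing outside $B(c,d)$. The *excess energy* of the pair is

$$X=\int\min\Big(1,\frac{\ell}{|x-c|}\Big)e-4\pi\log d-2\gamma,\qquad \ell=2\sqrt{\Phi(d)/\eta}.\tag{9}$$

The length $\ell\gg d$ is the distance over which the phase diffuses during the life of the pair.

**Theorem.** For every $K$ there are constants $d_*,C,\kappa>0$ and a function $\varepsilon(d)$ tending to $0$ as $d\to\infty$, all depending only on $K$, with the following property. Let $\eta>0$ be arbitrary. Suppose that $\psi(0)$ has a pair of separation $d_0\ge d_*$ and that $E(0)\le4\pi\log d_0+K$.

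Then there is a time $t_*$ such that, for $0\le t\le t_*$, $\psi(t)$ has a pair at points $a_\pm(t)$ starting from the initial ones, and $d(t_*)<d_*$. With $d=d(t)$ and $\lambda=\eta\log d$, the following hold.

**(a) Separation.** $|t_*-t-\Phi(d)|\le\varepsilon(d)\Phi(d)$.

**(b) Drift.** $\big|c(t_*)-c(t)+\dfrac{iz(t)}{2\lambda}\big|\le\varepsilon(d)\,d\,(1+1/\lambda)$.

**(c) Energy.** $-\varepsilon(d)\le X(t)\le C(d/d_0)^\kappa+\varepsilon(d)$.

**(d) Annihilation.** Let $R\ge1$. Consider the times in $[t_*,\,t_*+R^2(\eta+1/\eta)]$ at which $|\psi|\le1/2$ somewhere in $B(c(t_*),R(1+1/\eta))$. They have measure at most $CR^{1/2}(\eta+1/\eta)$.

**(e) Lifetime.** The set of all times $t\ge0$ at which $\psi(t)$ has a zero anywhere in the plane has measure $\mathcal T$, where $|\mathcal T-\Phi(d_0)|\le\varepsilon(d_0)\Phi(d_0)$.

The product $U_+(x-a_+)U_-(x-a_-)$ is an admissible initial state. No symmetry is assumed, and the initial state may carry sound of energy of order one.

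The theorem follows by iterating one halving of the separation. In the next statement and its proof, $d=|z(0)|$ is the separation at the start of the step, and

$$L=\log d,\qquad\lambda=\eta L,\qquad\alpha=\lambda/\sqrt{1+\lambda^2},\qquad\tau=\Phi(d).$$

Constants depend only on $K$. The symbol $o(\cdot)$ refers to $d\to\infty$, uniformly in $\eta$, in the data and in time. We may therefore argue along sequences and pass to subsequences.

**Proposition.** Suppose that $\psi(0)$ has a pair with $X(0)\le K$ and $d$ large. Then $\psi(t)$ has a pair at points $a_\pm(t)$ for $0\le t\le3\tau/4$, and

$$z(t)=z(0)\sqrt{1-t/\tau}+o(d),\qquad c(t)-c(0)=\frac{i}{2\lambda}\big(z(t)-z(0)\big)+o(d/\alpha).\tag{10}$$

With $B_\pm=B(a_\pm(t),d/100)$ and $0\le t\le t'\le3\tau/4$,

$$2\eta\int_t^{t'}\!\!\int_{B_+\cup B_-}|\psi_t|^2\ge4\pi\log\frac{|z(t)|}{|z(t')|}-o(1).\tag{11}$$

For a constant $\theta\in(0,1)$,

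$$X(0)\ge-o(1),\qquad X(t)\le X(0)+o(1),\qquad X(3\tau/4)\le\theta X(0)+o(1).\tag{12}$$

Subsections A–C prove the Proposition, and subsection D proves the Theorem.

### A. Vortex configuration

Let $b=c(0)$, $\ell=2\sqrt{\tau/\eta}$ and $\Omega_k=B(b,k\ell)$. The scales are related by

$$\ell=\sqrt{\frac L2}\,\frac d\alpha,\qquad\eta\ell=\frac{4\tau}\ell=d\sqrt{\frac{1+\lambda^2}{2L}},\qquad\frac\tau d=\frac{d\sqrt{1+\lambda^2}}{8\alpha}.\tag{13}$$

Take the weight $w$ of Lemma 1 with $T=\tau$. For $t\le3\tau/4$ it equals 1 on $\Omega_{1/2}$ and is at least $1/10$ on $\Omega_5$. By (7), $W(t):=\int we\le4\pi L+C$.

**Tracking the pair.** Fact (V2) applies on $\Omega_{1/2}$ at every time. At $t=0$, (8) forces $\nu$ to consist of two opposite atoms within $O(d^{9/10})$ of $a_\pm$. Since $J$ is continuous in $L^1$, the same argument carries the two atoms along a sufficiently fine partition of time.

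We obtain piecewise constant points $a_\pm(t)$, with jumps $O(d^{9/10})$, such that

$$\int\zeta J=\pi\zeta(a_+)-\pi\zeta(a_-)+O(d^{9/10})\|\nabla\zeta\|_\infty\tag{14}$$

for $\zeta$ vanishing outside $\Omega_{1/2}$. For $t>0$ the error is in fact $O(d^{4/5}L)\|\nabla\zeta\|_\infty$, so (8) holds. We stop at the first time $t_1$ at which $|z|\notin[d/4,2d]$, or $|c-b|>\ell/8$, or $t=3\tau/4$.

On $[0,t_1]$, (V3) and the bound on $W$ give, for each fixed small $\delta$,

$$\int_{B_\pm}e=2\pi L+O(1),\qquad\int_{|x-a_+|,\,|x-a_-|>\delta d}we\le C_\delta.\tag{15}$$

Since $\delta$ is arbitrary, every $\xi$ vanishing outside $\Omega_{1/2}$ satisfies

$$\int\xi e=2\pi L\big(\xi(a_+)+\xi(a_-)\big)+o(dL)\|\nabla\xi\|_\infty+O(\|\xi\|_\infty).\tag{16}$$

Let $N^2=\int w|\psi_t|^2$. Let $N_\pm^2$ be the parts of this integral over $B_\pm$, and $N_0^2$ the rest. Write $\langle g\rangle=\tau^{-1}\int_0^{t_1}g\,dt$. By (15), $W$ drops by at most $C$. Hence (7) and (13) give

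$$\eta\int_0^{t_1}N^2dt\le C,\qquad\int_0^{t_1}N\,dt\le C\ell,\qquad\langle(\eta\ell N)^2\rangle\le C,\qquad(1+\eta^2)\langle N^2\rangle\le\frac{CL}{d^2}.\tag{17}$$

Call a time *good* if $\int w|F|^2\le d^{-3/2}$. Since $|F|^2=(1+\eta^2)|\psi_t|^2$, the other times have measure $o(\tau)$.

Define the point vortex fields

$$\Gamma=\log\frac{|x-a_+|}{|x-a_-|},\qquad j_*=\nabla^\perp\Gamma,\qquad S_*=j_*\otimes j_*-\tfrac12|j_*|^2I,$$

and the region $A=B(c,3d)\setminus(B_+\cup B_-)$.

**Lemma 2.** At a good time, $|\psi|\le C$ on $\Omega_3$. There are a divergence-free field $j_0$ and a function $\varphi$ with $\|\nabla\varphi\|_{L^2(\Omega_3)}\le C$ such that:

1. $j=j_0+\nabla\varphi+o(1)$ in $L^2(\Omega_3)$.
2. $\int_De=4\pi\log|z|+2\gamma+\int_D|\nabla\varphi|^2+o(1)$ for $D=\Omega_k$, $1/2\le k\le3$.
3. $\int_{B_\pm}|\partial_u\psi|^2=\pi L+o(L)$ for every unit vector $u$.
4. $\|S-S_*\|_{L^1(A)}\le C\|\nabla\varphi\|_{L^2(A)}+o(1)$.

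*Proof. The cores.* By local regularity, $\psi$ is bounded on $\Omega_4$. For any points $x\in\Omega_4$, the translates $\psi(x+\cdot)$ subconverge in $H^2_{\rm loc}$ to an entire solution $V$ of $F=0$. Divide (6) by $s$ and integrate. For $1\le s_1\le s_2\le d^{2/3}$ this gives

$$\int_{s_1<|y-x|<s_2}e\ge\log\frac{s_2}{s_1}\int_{B(x,s_1)}m^2-o(1).\tag{18}$$

By (15), the disc $B(x,d^{2/3})$ has energy at most $2\pi L+C$. Hence $\int(|V|^2-1)^2\le3\pi$. By (V1), $V$ is a unimodular constant or a radial vortex. In the second case, (18) and (15) place $x$ within $o(d)$ of $a_+$ or $a_-$.

Suppose two such vortices lie near the same $a_\pm$, at a mutual distance $s\to\infty$. Apply (18) around each of them up to radius $\min(s/2,d^{2/3})$. If $2s<d^{2/3}$, apply it also around both, from radius $2s$ to $d^{2/3}$. The energy in $B_\pm$ is then at least $(8\pi/3-o(1))L$, which contradicts (15).

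So there is at most one vortex near each $a_\pm$, and $|\psi|\to1$ uniformly as the distance from the vortices tends to infinity. Comparing $J(\tilde\psi)$ with (14) shows that both vortices are present, with degrees $\pm1$. We move $a_\pm$ to their centres, which does not affect the assertions.

*The phase.* Let $r\to\infty$ so slowly that $\log r=o(L)$ and $\psi$ is within $o(1/r)$ of the vortex in $H^2(B(a_\pm,2r))$. A superscript $\circ$ denotes removal of the discs $B(a_\pm,r)$.

On $\Omega_4^\circ$ write $\psi=\rho e^{i\phi}$. Then $\rho\to1$ uniformly, and $\nabla\phi=j_*+\nabla\varphi$ with $\varphi$ single valued. On the annuli $r<|x-a_\pm|<2r$ we have $\nabla\varphi\to0$ in $L^2$. We may therefore modify $\varphi$ there and extend it by constants on $B(a_\pm,r)$. This changes $\nabla\varphi$ by $o(1)$ in $L^2$, on a set where $\|j_*\|_{L^2}=O(1)$.

Let $D=\Omega_k$ with $1/2\le k\le4$. The cores have energy $4\pi\log r+2\gamma+o(1)$, and

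$$\int_{D^\circ}|j_*|^2=4\pi\log(|z|/r)+o(1).$$

Take a cutoff $\chi$ equal to 1 on $\Omega_{1/4}$ and supported in $\Omega_{1/2}$. Then $\int\nabla^\perp(\chi\Gamma)\cdot\nabla\varphi=0$ and $\|\nabla((1-\chi)\Gamma)\|_{L^2}\le Cd/\ell$. Hence $\int_Dj_*\cdot\nabla\varphi=o(1)\|\nabla\varphi\|$. Here and below, norms are in $L^2(D^\circ)$. Also,

$$\int_{D^\circ}|m|\big(|j_*|^2+2|j_*||\nabla\varphi|\big)\le\frac Cr\|m\|\,(1+\|\nabla\varphi\|).$$

Expanding $\rho^2|\nabla\phi|^2$ therefore gives

$$\int_De=4\pi\log|z|+2\gamma+\int_{D^\circ}\Big(\rho^2|\nabla\varphi|^2+|\nabla\rho|^2+\frac{m^2}2\Big)+o(1)\big(1+\|m\|^2+\|\nabla\varphi\|^2\big).\tag{19}$$

For $k=4$, (15) and (19) bound $\nabla\varphi$, $\nabla\rho$ and $m$ in $L^2(\Omega_4^\circ)$.

*The amplitude.* We have $-\Delta\rho+\rho|\nabla\phi|^2+\rho m=(F,e^{i\phi})$. Test this with $\chi^2(\rho-1)$, where now $\chi$ is supported in $\Omega_4^\circ$, equals 1 on $\Omega_3$ outside $B(a_\pm,2r)$, and has $|\nabla\chi|\le C/r$. This yields

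$$\int\chi^2(|\nabla\rho|^2+m^2)\le C\Big(\sup_{\Omega_4^\circ}|\rho-1|\,\|\nabla\varphi\|^2+\frac{\|m\|}r+\frac{\|m\|^2}{r^2}+\|F\|^2\Big)+o(1)=o(1).$$

On the two annuli the same quantity is small by (V1). So $\nabla\rho$ and $m$ tend to 0 in $L^2(\Omega_3^\circ)$.

Assertion 2 now follows from (19). Assertions 3 and 4 follow from $\nabla\psi=e^{i\phi}(\nabla\rho+i\rho\nabla\phi)$. Assertion 1 holds with $j_0=j(U_+)(\cdot-a_+)+j(U_-)(\cdot-a_-)$. ∎

The function $\varphi$ describes sound and phase diffusion. The next lemma shows that, in a disc, it is nearly harmonic unless it causes dissipation away from the vortices. For a disc $D$, let $\varphi_D\in H_0^1(D)$ be the function for which $\varphi-\varphi_D$ is harmonic in $D$.

**Lemma 3.** Let $1/\ell\le\mu\le1/d$. There is a function $Y_\mu(t)\ge0$ with

$$\langle Y_\mu^2\rangle\le\frac{C}{(\mu\ell)^2}\,\eta\int_0^{t_1}N_0^2\,dt+o(1),\tag{20}$$

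such that $\|\nabla\varphi_D\|_{L^2}\le CY_\mu+o(1)$ at good times, for every disc $D\subset\Omega_2$ of radius at most $2/\mu$.

*Proof.* Let $\chi$ be supported in $\Omega_3$ and equal to 1 on $\Omega_2$, with $|\nabla^k\chi|\le C\ell^{-k}$. Put

$$\Pi=e^{d\Delta},\qquad G=(\mu^2-\Delta)^{-1}\Pi^2,\qquad\|h\|_\mu^2=\int hGh,$$

$$\sigma=\chi\operatorname{div}j,\qquad Y_\mu=\|\sigma\|_\mu.$$

At a good time $\|\sigma\|_2\le Cd^{-3/4}$, because $\operatorname{div}j=-(F,i\psi)$. For $h\in H^1_0(D)$ we have $\|(1-\Pi)h\|_2\le d^{1/2}\|\nabla h\|_2$. With Poincaré's inequality this gives

$$\Big|\int j\cdot\nabla h\Big|=\Big|\int\sigma h\Big|\le C(Y_\mu+d^{-1/4})\|\nabla h\|_2.$$

Taking $h=\varphi_D$ and using Lemma 2(1) proves the last assertion.

To prove (20), let $g=\chi G(\chi m)$ and

$$P=\int(G\sigma)\chi m=-\int\nabla g\cdot j.$$

By (3),

$$Y_\mu^2=\eta\int(G\sigma)\chi q-\frac12\frac{dP}{dt}+\frac12\int q\Delta g-\eta\int\nabla g\cdot p-\int\nabla^2g:S.$$

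At all times $\int_{\Omega_3}e\le CL$. The heat kernel bounds therefore give

$$\|\nabla^kg\|_{L^s}\le C\ell^{2-k}d^{1/s-1/2}\sqrt L\qquad(k\le2,\ 2\le s\le\infty).$$

We use $|\psi|\le1+|m|^{1/2}$, where $|m|^{1/2}$ has norm at most $CL^{1/4}$ in $L^4(\Omega_3)$. Hölder's inequality gives

$$|P|\le C\ell L,\qquad\Big|\int q\Delta g\Big|\le C\sqrt L\,N,$$

$$\eta\Big|\int\nabla g\cdot p\Big|\le CLd^{-1/2}\,\eta\ell N,\qquad\Big|\int\nabla^2g:S\Big|\le CL^{3/2}d^{-1/2}.$$

By (13), $\ell L/\tau\le CL^{3/2}/d$. By (17), all four terms then contribute $o(1)$ to the time average. The Cauchy–Schwarz inequality leaves

$$\langle Y_\mu^2\rangle\le\eta^2\langle\|\chi q\|_\mu^2\rangle+o(1).$$

We have $\|h\|_\mu\le\mu^{-1}\|h\|_2$ and, by the Sobolev inequality, $\|h\|_\mu\le C\mu^{-1/2}\|h\|_{4/3}$. Split $q$ according to

$$|q|\le\mathbf 1_{(B_+\cup B_-)^c}|\psi_t|+\big(\mathbf 1_{B_+\cup B_-}+|m|^{1/2}\big)|\psi_t|.$$

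This gives $\|\chi q\|_\mu\le C\mu^{-1}N_0+C(d/\mu)^{1/2}N$. The first term gives the main term of (20). The second contributes $O(d/(\mu\ell^2))=O(d/\ell)=o(1)$. ∎

Take $\mu=(d\ell)^{-1/2}$ and $D=B(c,1/\mu)$. Then $\langle Y_\mu^2\rangle=o(1)$. The harmonic function $\varphi-\varphi_D$ has gradient of size $O(d\mu)=o(1)$ in $L^2(B(c,3d))$. We use Lemma 2(4) at good times and (15) at the other times, and conclude that

$$\big\langle\|S-S_*\|_{L^1(A)}\big\rangle=o(1).\tag{21}$$

### B. Approaching process

Divide any subinterval of $[0,t_1]$ into consecutive *windows*. A window ends as soon as one of the $a_\pm$ has moved by $d/100$ from its position $a_\pm^0$ at the start of that window. The last window may be incomplete.

In a window $I$, fix a sign and a unit vector $u$. Let $\chi$ equal 1 on $B(a_\pm^0,d/20)$ and vanish outside $B(a_\pm^0,d/10)$, and set

$$\xi=\chi\,u\cdot(x-a_\pm^0),\qquad\zeta=\chi\,u\cdot i(x-a_\pm^0).$$

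Throughout the window, $\nabla\xi=\nabla^\perp\zeta=u$ on $B_\pm$, and both functions vanish on $B_\mp$. Write $[\,\cdot\,]_I$ for the increment over $I$. By (4) and (15)–(17),

$$\pi L\,u\cdot[a_\pm]_I=-\int_I\!\int_{B_\pm}(\psi_t,\partial_u\psi)+O\Big(\int_IN\,dt\Big)+o(dL).\tag{22}$$

A complete window therefore has $\int_IN\,dt\ge d\sqrt L/C$. By (17) and (13), there are at most $C/\alpha$ windows. In particular,

$$|c-b|\le Cd/\alpha=o(\ell).$$

Next we compute the force. Away from the vortices $\operatorname{div}S_*=0$. Near $a_\pm$,

$$j_*=\pm\frac{i(x-a_\pm)}{|x-a_\pm|^2}-\frac{iz}{|z|^2}+O\Big(\frac{|x-a_\pm|}{d^2}\Big).$$

Integrating by parts down to a small circle around $a_\pm$ gives

$$-\int\nabla\nabla^\perp\zeta:S_*=\pm2\pi\,u\cdot\frac z{|z|^2}.$$

Insert this, (14) and (16) into (5). Since $u$ is arbitrary,

$$(\pm i-\lambda)[a_\pm]_I=\pm2\int_I\frac{z\,dt}{|z|^2}+o\big(d\sqrt{1+\lambda^2}\big)+O\Big(\int_I\Big(\eta^2dN^2+\eta N+\frac{\|S-S_*\|_{L^1(A)}}d\Big)dt\Big).$$

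Sum over the windows in $[0,t]$. By (13), (17) and (21), the four errors add up to

$$o\big(d\sqrt{1+\lambda^2}/\alpha\big)+O(\eta d)+O(\eta\ell)+o(\tau/d)=o(\tau/d).$$

With $Z(t)=\int_0^tz/|z|^2$, we obtain

$$a_\pm(t)-a_\pm(0)=\frac{2Z(t)}{i\mp\lambda}+o(d/\alpha).\tag{23}$$

For weak damping, the error in (23) may be much larger than $d$, so (23) does not determine the separation. We recover the separation from the total momentum, a rigorous counterpart of the balance used in [5].

Apply (5) once, on all of $[0,t]$, with

$$\xi=\chi\,u\cdot(x-b),\qquad\zeta=\chi\,u\cdot i(x-b),$$

where $\chi$ equals 1 on $\Omega_{1/4}$ and vanishes outside $\Omega_{1/2}$. The last two terms of (5) are supported where the energy is bounded. So the right side has time integral $O(\eta\ell+\tau/\ell)=O(\eta\ell)$. By (13), (14) and (16),

$$z(t)-z(0)=-2i\lambda\big(c(t)-c(0)\big)+o\big(d\sqrt{1+\lambda^2}\big).\tag{24}$$

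If $\lambda\ge1$, subtract the two equations (23). If $\lambda\le1$, average them, which gives $c(t)-c(0)=-2iZ/(1+\lambda^2)+o(d/\alpha)$, and insert this in (24). In both cases

$$z(t)-z(0)=-\frac{4\lambda}{1+\lambda^2}Z(t)+o(d)=-\frac{d^2}{2\tau}\int_0^t\frac{z}{|z|^2}+o(d).$$

Gronwall's inequality gives $z(t)=z(0)\sqrt{1-t/\tau}+o(d)$. Together with $|c-b|=o(\ell)$, this shows that $t_1=3\tau/4$. The formula for $c$ follows from the average of (23). This proves (10).

### C. Energy behavior

**Dissipation at the vortices.** Let $u$ be the unit vector in the direction of $z(0)/(i\mp\lambda)$, and let

$$v(t)=\frac{2}{d\sqrt{(1+\lambda^2)(1-t/\tau)}}.$$

By (10) and (23),

$$u\cdot\big(a_\pm(t')-a_\pm(t)\big)=\int_t^{t'}v+o(d/\alpha).$$

Sum (22) over the windows in $[t,t']$. At good times use Lemma 2(3). The other times have measure $o(\tau)$, so by (15) and (17) they contribute $o(\sqrt L\,\ell)$. We obtain, uniformly in $t\le t'$,

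$$\int_t^{t'}\big(N_\pm-\sqrt{\pi L}\,v\big)\ge-o(\ell).$$

Since $v$ is positive and increasing, the second mean value theorem gives

$$\int_t^{t'}v\big(N_\pm-\sqrt{\pi L}\,v\big)\ge-o(\ell)\max v.$$

Now $N_\pm^2\ge\pi Lv^2+2\sqrt{\pi L}\,v(N_\pm-\sqrt{\pi L}\,v)$, and $\eta\ell\sqrt L\max v\le C$ by (13). Therefore

$$2\eta\int_t^{t'}(N_+^2+N_-^2)\ge4\pi\lambda\int_t^{t'}v^2-o(1)=2\pi\log\frac{\tau-t}{\tau-t'}-o(1).$$

By (10), this is (11).

**Contraction of the excess.** Put

$$\tilde X(t)=W(t)-4\pi\log|z(t)|-2\gamma,\qquad Q(t)=\eta N_0^2+\frac1{4\tau}\int_{\rm out}we.$$

Combining (7) and (11) gives

$$\tilde X(t')\le\tilde X(t)-\int_t^{t'}Q+o(1)\qquad(t\le t').\tag{25}$$

At a good time, Lemma 2(2) gives

$$\tilde X=\int_{\rm in}|\nabla\varphi|^2+\int_{\rm out}we+o(1).$$

In particular $\tilde X\ge-o(1)$ at good times, so $\tilde X(0)\ge-o(1)$ by (25).

Apply Lemma 3 with $\mu=1/\ell$ and $D=\Omega_2$. The function $h=\varphi-\varphi_D$ is harmonic, so $|\nabla h|^2$ is subharmonic and

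$$\int_{\Omega_1}|\nabla h|^2\le\int_{\Omega_2\setminus\Omega_1}|\nabla h|^2.$$

The annulus $\Omega_2\setminus\Omega_1$ lies in the outer region. By Lemma 2(2), the integrals of $|\nabla\varphi|^2$ and $e$ over it differ by $o(1)$. Hence at good times

$$\tilde X\le CY_{1/\ell}^2+C\int_{\rm out}we+o(1).$$

At the other times $|\tilde X|\le C$. By (20),

$$\langle\tilde X\rangle\le C_1\int_0^{3\tau/4}Q+o(1).$$

Using (25) on both sides, we find

$$\tfrac34\tilde X(3\tau/4)\le\langle\tilde X\rangle+o(1)\le C_1\big(\tilde X(0)-\tilde X(3\tau/4)\big)+o(1).$$

So $\tilde X(3\tau/4)\le\theta\tilde X(0)+o(1)$, with $\theta=C_1/(C_1+3/4)$.

Finally, $c(t)=b+o(\ell)$ and $\Phi(|z(t)|)=(1+o(1))(\tau-t)$. The weight in (9) and the weight $w$ thus both equal 1 on $\Omega_{1/4}$, and their ratio is $1+o(1)$ everywhere. By (15), $X=\tilde X+o(1)$. This proves (12) and the Proposition. ∎

### D. Annihilation process

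The last stage needs a lower bound on the force whenever the density is depleted.

**Lemma 4.** There is an absolute constant $C_0\ge1$ with the following property. Let $s=e^{C_0(1+M)}$. If $|\psi(x)|\le1/2$ and $\int_{B(x,s)}e\le M$, then $\|F\|_{L^2(B(x,s))}\ge1/s$.

*Proof.* Suppose not. Local regularity then gives $\int_{B(x,1)}m^2\ge c_0$ for an absolute $c_0>0$. Divide (6) by the radius and integrate from $1$ to $s$. We get $c_0C_0(1+M)\le M+2\sqrt M$, which is false if $C_0>2/c_0$. ∎

*Proof of the Theorem.* Enlarge $K$ so that $K\ge1$ and $X(0)\le K$. We use the Proposition with constant $K+1$, and let $\varepsilon_1(d)\to0$ be a nonincreasing bound for its $o(1)$ terms.

Apply it repeatedly. Denote the time, separation, centre, excess and scales at the start of step $k$ by $t_k,d_k,b_k,X_k,\tau_k,\ell_k$. Thus $t_0=0$ and $t_{k+1}=t_k+3\tau_k/4$. Choose $d_*$ so large that, for separations at least $d_*/3$:

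- $\varepsilon_1\le\min\big(1-\theta,\ 1/(100C_0)\big)$;
- $0.4\le d_{k+1}/d_k\le0.6$ and $\tau_{k+1}\le0.3\,\tau_k$;
- the discs $B_\pm$ stay in $B(b_k,\ell_k/100)$ during step $k$.

By (12), $X_{k+1}\le\theta X_k+\varepsilon_1(d_k)$. So $X_k\le K$ for all $k$, and the iteration continues until the first $n$ with $d_n<d_*$. Put $t_*=t_n$.

*Parts (a) and (b).* Let $d_k\to\infty$. Then $n-k\to\infty$, and $\tau_{k+l}/\tau_k\to4^{-l}$ for each fixed $l$. These ratios are bounded by $0.3^l$, so

$$t_*-t_k=\tfrac34\sum_{l<n-k}\tau_{k+l}=(1+o(1))\tau_k.$$

Within step $k$, (10) gives $\Phi(d(t))=\tau_k-(t-t_k)+o(\tau_k)$. This proves (a).

For (b), sum the second formula of (10) in the same way. For fixed $l$ we have $z(t_{k+l})=2^{-l}z(t_k)+o(d_k)$ and $\log d_{k+l}/\log d_k\to1$. The displacement in step $i$ is at most $Cd_i(1+1/(\eta\log d_i))$, which decreases geometrically in $i$.

*Part (c).* We have $X_k\le\theta^kK+\varepsilon_1(d_k)/(1-\theta)$ and $d_k\ge0.4^kd_0$. With $0.4^\kappa=\theta$, the upper bound follows from (12). The lower bound is the first inequality of (12), applied with $t$ as the initial time.

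*Part (e).* Sum (11) over all steps. Since $n\le2\log d_0$,

$$E(t_*)\le M:=C+\frac{\log d_0}{50C_0}.$$

Let $s=e^{C_0(1+M)}\le Cd_0^{1/50}$. By Lemma 4, at any later time at which $|\psi|\le1/2$ somewhere,

$$-\frac{dE}{dt}=\frac{2\eta}{1+\eta^2}\|F\|_2^2\ge\frac{2}{(\eta+1/\eta)s^2}.$$

Such times therefore have measure at most

$$Ms^2(\eta+1/\eta)\le Cd_0^{1/20}(\eta+1/\eta).\tag{26}$$

This is $o(\Phi(d_0))$, because

$$\Phi(d)\ge\frac{d^2}{8\log d}(\eta+1/\eta).\tag{27}$$

Before $t_*$ there is always a zero, by (V2). So (e) follows from (a).

*Part (d).* We may assume that $R$ is large. If $d_0^2/\log d_0<128R^2$, then (26) suffices.

Otherwise let $k$ be the last index with $d_k^2/\log d_k\ge128R^2$. Then $k<n$ and $R\le d_k\le CR^2$. By (27),

$$\tau_k\ge16R^2(\eta+1/\eta),\qquad\ell_k\ge4R(1+1/\eta).$$

Our choice of $d_*$ gives $t_*-t_k\le5\tau_k/4$. It also keeps the discs $B_\pm$ and the centre $c$ inside $B(b_k,\ell_k/10)$ during $[t_k,t_*]$.

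Use Lemma 1 with centre $b_k$ and $T=t_k+2\tau_k$, and call the weight $\tilde w$. Until time $t_k+3\tau_k/2$, which covers the interval in (d), $\tilde w$ equals 1 on $B(b_k,0.7\ell_k)$. At time $t_k$, (15) gives $\int\tilde we\le4\pi\log d_k+C$. Summing (11) over the steps $k,\dots,n-1$, we find at time $t_*$

$$\int\tilde we\le M:=C+\frac{\log d_k}{50C_0}.$$

For large $R$, the radius $s=e^{C_0(1+M)}\le Cd_k^{1/50}$ is less than $\ell_k/5$. So every disc of radius $s$ centred in $B(c(t_*),R(1+1/\eta))$ lies where $\tilde w=1$. Lemma 4 and (7) now bound the measure in (d), exactly as in (26), by

$$Cd_k^{1/20}(\eta+1/\eta)\le CR^{1/2}(\eta+1/\eta).\qquad∎$$

## IV. Conclusion and discussion

First, the square root law of [1] holds at large separation only up to a logarithm. Writing $s=t_*-t$, part (a) gives, as $d\to\infty$,

$$d^2\sim4\eta s\log(\eta s)\quad\text{if }\eta\log d\to0,\qquad\qquad d^2\sim\frac{16s}{\eta\log s}\quad\text{if }\eta\text{ is fixed}.$$

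The first formula proves the leading order of the prediction in [5]. For any fixed $\eta$, a sufficiently wide pair starts in the second regime.

Second, the lifetime is $(1+o(1))\Phi(d_0)$ for all $\eta$. It is proportional to $1/\eta$ only when $\eta\log d_0\ll1$. To leading order, its minimum over $\eta$ is $d_0^2/4$, attained at $\eta\log d_0=1$.

For $d_0=20$ and $\eta=0.01,\,0.02,\,0.05,\,0.1$, the formula gives $\eta\Phi\approx16.7,\,16.8,\,17.1,\,18.2$. The values reported in [1] are $15.81,\,15.88,\,16.08,\,17.5$, and they show the same upward trend. This comparison is only indicative, since those runs use a periodic box and a moderate separation.

Third, part (c) gives a precise sense in which the energy is determined by the configuration. For $1\ll d\ll d_0$, the weighted energy around the pair is $4\pi\log d+2\gamma+o(1)$, whatever the damping and the initial sound. The coefficient $4\pi\approx12.57$ matches the fitted value $12.5$ in [1].

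The theorem concerns the whole plane, and it does not give explicit values for $d_*$ or $\varepsilon$. For the final stage, when the cores overlap, it bounds the duration but does not describe the shape of the field. It also allows brief later reappearances of vortices, whose total duration is bounded by (d) and (26).
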